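\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{2n+1}}
\newcommand{\Ball}{\mathbb B^{n+1}}
\newcommand{\Dn}{\mathcal D_n}
\newcommand{\E}{\mathcal E}
\newcommand{\DA}{\mathcal A}
\newcommand{\dd}{\,d\sigma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

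\title[All eigenvalues on the CR sphere]{Sharp upper bounds for all eigenvalues on the CR sphere and their application to the CR Moser--Onofri functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A'_Q$ be the conditional intertwinor on $\Sph$, the operator in the CR Moser--Onofri inequality. We solve the isoperimetric problem for its whole spectrum: for all $n\geq1$ and $k\geq1$, the supremum of the $k$th eigenvalue over contact forms of standard volume is $k\,(n+1)!$. The case $k=1$ is due to Branson, Fontana, and Morpurgo. The bound persists on the Hardy space, where the standard contact form maximizes infinitely many eigenvalues. The proof constructs, by a fixed point argument in the Drury--Arveson space, a sphere-valued holomorphic map of energy at most $k\,(n+1)!$ satisfying any $k$ prescribed linear constraints. We also identify the deficit in the CR logarithmic Hardy--Littlewood--Sobolev inequality with a regularized value of the zeta function of $A'_Q$, as those authors predicted. Finally, we prove that the standard form minimizes this zeta function, with a stability estimate, on a half-line containing $[2,\infty)$.
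\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Sharp eigenvalue inequalities and the Moser--Onofri inequality}
This paper determines how large each eigenvalue of the conditional intertwinor on the CR sphere can be when the contact form varies with fixed volume. We first recall the two classical models for this question, and then its relation to the Moser--Onofri inequality.

The first model is the Laplacian on the two-sphere. Hersch \cite{Hersch} treated the first eigenvalue and Nadirashvili \cite{Nad} the second. The general case was conjectured by Nadirashvili and proved by Karpukhin, Nadirashvili, Penskoi, and Polterovich \cite{KNPP}.

\begin{theoremA}
For every $k\geq1$, the supremum of $\lambda_k(g)\operatorname{Area}(g)$ over all metrics on $\mathbb S^2$ is $8\pi k$.
\end{theoremA}

The second model is the Steklov problem. The upper bound below is due to Hersch, Payne, and Schiffer \cite{HPS}, and its sharpness to Girouard and Polterovich \cite{GP}.

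\begin{theoremB}
For every $k\geq1$, the supremum of the product of the $k$th Steklov eigenvalue and the perimeter, over smooth bounded simply connected planar domains, is $2\pi k$.
\end{theoremB}

Both proofs are tied to low dimension. The first uses existence theory for extremal metrics and the structure of harmonic two-spheres. The second uses conjugate harmonic functions and the arclength parametrization of the boundary.

Now let $n\geq1$ and $Q=2n+2$, and let $\sigma$ be the probability surface measure on $\Sph=\partial\Ball\subset\C^{n+1}$. The conditional intertwinor $A'_Q$ of Branson, Fontana, and Morpurgo \cite{BFM} acts on CR-pluriharmonic functions. It multiplies holomorphic and antiholomorphic homogeneous polynomials of degree $m$ by
\[
\Lambda_m=m(m+1)\cdots(m+n).
\]
We write $\E$ for its quadratic form and $\Dn$ for the real form domain.

A \emph{density} is a smooth function $W>0$ on $\Sph$ with $\int W\dd=1$. Densities parametrize the contact forms $W^{1/(n+1)}\theta_0$ having the volume of the standard form $\theta_0$. Such a form is pseudo-Einstein when $\log W$ is pluriharmonic. The conditional intertwinor of the new contact form is defined by the same quadratic form $\E$, taken relative to the norm of $L^2(W\dd)$. We denote its eigenvalues by
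\[
0=\lambda_0(W)<\lambda_1(W)\leq\lambda_2(W)\leq\cdots.
\]
Let $J_\tau$ be the Jacobian of a CR automorphism $\tau\in\Aut(\Sph)$, and put
\begin{align*}
\mathcal J_\alpha(F)&=\frac{\alpha}{2(n+1)!}\E(F)+\int F\dd-\log\int e^F\dd,\\
I(u)&=\iint\log\frac1{|1-\zeta\cdot\bar\eta|}\,u(\zeta)u(\eta)\,d\sigma_\zeta\,d\sigma_\eta.
\end{align*}
The following three statements are proved in \cite{BFM}.

\begin{theoremC}
For every $F\in\Dn$ and every density $W$,
\[
\mathcal J_1(F)\geq0,\qquad (n+1)I(W)\leq\int W\log W\dd,\qquad \lambda_1(W)\leq(n+1)!.
\]
All three are equalities for $W=e^F=J_\tau$.
\end{theoremC}

The first is the CR Moser--Onofri inequality. The second is its dual, the logarithmic Hardy--Littlewood--Sobolev (HLS) inequality. The third identifies the minimizers of $\mathcal J_1$, because
\begin{equation}\label{eq:hessian}
D^2\mathcal J_\alpha(F)[H,H]=\frac\alpha{(n+1)!}\E(H)-\min_{c\in\R}\int(H-c)^2W\dd,
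\qquad W=\frac{e^F}{\int e^F\dd}.
\end{equation}

Chen and Lu \cite{ChenLu} recently showed that $\mathcal J_{1/2}\geq0$ when the first moments of $e^F$ vanish. Li and Sun \cite{LiSun} obtained the optimal parameter $\alpha=1/k$ when the holomorphic moments of degrees $1,\ldots,k-1$ vanish. These thresholds correspond to concentration at $k$ points with equal masses. Our main theorem shows that the same configurations are extremal for the entire spectrum, with no moment condition.

\begin{theorem}\label{thm:main}
Let $n\geq1$. For every density $W$ and every $k\geq1$,
\begin{equation}\label{eq:main}
\lambda_k(W)\leq k\,(n+1)!.
\end{equation}
The constant is sharp for every $k$, even among pseudo-Einstein contact forms. More precisely, if $W_r$ is the density proportional to $|1-r^k\zeta_1^k|^{-Q}$, then $\lambda_k(W_r)\to k\,(n+1)!$ as $r\uparrow1$.
\end{theorem}

To our knowledge, no sharp bound with $k\geq2$ was previously available on any CR sphere. For sublaplacians, bounds of the correct order in $k$ with nonsharp constants were found by Hassannezhad and Kokarev \cite{HK}. In view of \eqref{eq:hessian}, Theorem~\ref{thm:main} has the following consequence.

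\begin{corollary}\label{cor:index}
Let $\alpha>0$. At every smooth $F\in\Dn$, the Hessian of $\mathcal J_\alpha$ has index at least $\lceil1/\alpha\rceil-1$. If $1/\alpha$ is not an integer, this value is attained by some smooth $F\in\Dn$.
\end{corollary}

We derive \eqref{eq:main} from a stronger result on the Hardy space $H^2(\Ball)$. Let
\[
d_m=\binom{m+n}{n},\qquad D_m=\sum_{l<m}d_l=\binom{m+n}{n+1}.
\]
These are the dimensions of the spaces of holomorphic polynomials that are homogeneous of degree $m$, and of degree less than $m$, respectively. Given a nondecreasing sequence $a=(a_m)_{m\geq0}$ with $a_0\geq0$ and $a_m\to\infty$, set
\[
\E_a(f)=\sum_{m\geq0}a_m\norm{f_m}_{2}^2,
\]
where $f=\sum f_m$ is the homogeneous expansion and $\norm\cdot_2$ is the norm of $L^2(\sigma)$. Let $\mu_0^a(W)\leq\mu_1^a(W)\leq\cdots$ be the eigenvalues of this form on $H^2(\Ball)$, relative to the norm of $L^2(W\dd)$. Thus $\mu_k^a(1)=a_m$ for $D_m\leq k<D_{m+1}$.

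\begin{theorem}\label{thm:hardy}
Suppose that $b_m=(a_{m+1}-a_m)/d_m$ is nonincreasing. Then, for every density $W$ and all $k\geq1$ and $m\geq0$,
\begin{equation}\label{eq:hardy}
\mu_k^a(W)\leq a_m+(k-D_m)\,b_m.
\end{equation}
In particular, $W=1$ maximizes $\mu^a_{D_m}$ for every $m\geq1$. If $b_{m-1}>b_m$, it is the only maximizer for which $\log W$ is pluriharmonic.
\end{theorem}

For $a=\Lambda$ we have $b_m=(n+1)!$, and \eqref{eq:hardy} becomes
\begin{equation}\label{eq:polya}
\mu^\Lambda_k(W)\leq k\,(n+1)!.
\end{equation}
This is an inequality of P\'olya type: the right side is the leading asymptotic term of $\mu_k^\Lambda(1)$, and equals it whenever $k=D_m$. The hypothesis of Theorem~\ref{thm:hardy} also holds for $a_m=m$, which is the Steklov problem for holomorphic functions on the ball. It holds as well for the Hardy--Sobolev forms $a_m=\Gamma(m+n+1)/\Gamma(m+\nu)$ with $0<\nu<n+1$.

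Our last result concerns the zeta function
\[
Z_W(s)=\sum_{k\geq1}\lambda_k(W)^{-s},\qquad s>1.
\]
On Euclidean spheres, Morpurgo \cite{Mor} showed that the logarithmic HLS inequality is an extremal statement about a regularized zeta function. The introduction of \cite{BFM} predicts the same on the CR sphere. We confirm this, and show that the extremal property also holds away from the pole. Put
\[
s_n=1+\frac{\log(5/2)}{\log(n+2)}<2.
\]

\begin{theorem}\label{thm:zeta}
Let $W$ be a density. Then
\begin{equation}\label{eq:trace}
\lim_{s\downarrow1}\bigl(Z_W(s)-Z_1(s)\bigr)=\frac2{(n+1)!}\left(\int W\log W\dd-(n+1)I(W)\right).
\end{equation}
Moreover, for every $s\geq s_n$,
\begin{equation}\label{eq:zeta}
Z_W(s)-Z_1(s)\geq\frac{2s\bigl(2-5(n+2)^{1-s}\bigr)}{3\,n!\,((n+1)!)^{s-1}}\ \inf_{\tau\in\Aut(\Sph)}I(W-J_\tau)\geq0,
\end{equation}
and $Z_W(s)=Z_1(s)$ exactly when $W=J_\tau$ for some $\tau$.
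\end{theorem}

Two questions are left open. We do not prove that $Z_W(s)\geq Z_1(s)$ for $1<s<s_n$, although Remark~\ref{rem:all-s} gives this up to a constant depending only on $n$. We also do not decide whether equality in \eqref{eq:main} is possible when $k\geq2$.

\subsection{Main steps of the proof}
Hersch's argument uses a sphere-valued test map whose components are orthogonal to the constants. A conformal transformation provides enough parameters for this one condition. To bound $\lambda_k$, we need a map orthogonal to $k$ unknown eigenfunctions, with energy at most $k\,(n+1)!$. On the circle, Blaschke products are the natural candidates, since their energy is their degree. For holomorphic maps between higher-dimensional balls, the degree does not determine the energy.

We look instead for $\Phi=(\phi_1,\ldots,\phi_L)$ satisfying
\begin{equation}\label{eq:defect}
1-|\Phi(z)|^2=(1-|z|^2)\sum_{i=1}^k|q_i(z)|^2,
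\end{equation}
where $T=\sum q_i\otimes q_i$ is a contraction on the Drury--Arveson space \cite{Drury,Arveson}. Comparing coefficients in \eqref{eq:defect} shows that $\Phi$ is sphere-valued on the boundary and has energy $(n+1)!\Tr T$. The rank of $T$ therefore takes the place of the degree. We find $T$ from a Riccati equation, which produces the rank bound and the $k$ orthogonality conditions together.

When the constraints define a shift-invariant subspace, maps of the form \eqref{eq:defect} are the inner multipliers studied by McCullough and Trent \cite{MT} and by Greene, Richter, and Sundberg \cite{GRS}. Here the constraints are arbitrary. The Riccati map is a regularized form of the shorted operator \cite{AT}, familiar from filtering theory. Our use of the coordinate shifts to compute a CR energy was suggested by the Hardy space argument in \cite{ChenLu}.

For sharpness we use $k$ equal bubbles, as in the Riemannian constructions of \cite{CE,GP}. The densities $W_r$ extend the two-pole family of \cite{ChenLu}. Since cutoff functions destroy pluriharmonicity, we separate the bubbles by showing that their covariance operators become orthogonal.

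Formula \eqref{eq:trace} follows from two applications of the Araki--Lieb--Thirring inequality. For \eqref{eq:zeta}, we center $W$ and show that the first $Q$ reciprocal eigenvalues gain a fixed multiple of $I(W)$. This step is in the spirit of the quantitative Hersch inequalities of \cite{KNPS,WZ}. For $s\geq s_n$, the gain outweighs any loss in the rest of the spectrum.

\subsection{Organization}
Section~2 collects facts about the energy, the automorphisms, and the Drury--Arveson space. Section~3 constructs the test maps. Theorems~\ref{thm:main} and~\ref{thm:hardy} and Corollary~\ref{cor:index} are proved in Section~4, and Theorem~\ref{thm:zeta} in Section~5.

\section{Preliminaries}
This section fixes notation and rewrites the eigenvalue problem in terms of a compact operator.

\subsection{Spherical harmonics and the covariance operator}
Let $\mathcal H_{m,0}$ be the space of holomorphic homogeneous polynomials of degree $m$, and let $\mathcal H_{0,m}$ be its conjugate. The reproducing kernel of $\mathcal H_{m,0}$ in $L^2(\sigma)$ is $d_m(\zeta\cdot\bar\eta)^m$; see \cite{Rudin}. A function $F\in\Dn$ has the form
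\[
F=c+\sum_{m\geq1}(f_m+\bar f_m),\qquad f_m\in\mathcal H_{m,0},\qquad \E(F)=2\sum_{m\geq1}\Lambda_m\norm{f_m}_2^2<\infty,
\]
and we identify it with its pluriharmonic extension to $\Ball$. The Hermitian extension of $\E$ agrees with $\E_\Lambda$ on holomorphic functions. Directly from the definitions,
\begin{equation}\label{eq:Lambda}
\Lambda_m=n!\,m\,d_m=(n+1)!\,D_m,\qquad \Lambda_{m+1}-\Lambda_m=(n+1)!\,d_m.
\end{equation}

Let $\Dn^0=\Dn/\R$, with inner product $\E$. For a density $W$, define the operator $C_W$ on $\Dn^0$ by
\[
\E(F,C_WF)=\Var_W(F):=\min_{c\in\R}\int(F-c)^2W\dd.
\]
It is compact, positive, and injective, and its eigenvalues are $1/\lambda_k(W)$, $k\geq1$. In particular, $\norm{C_1}=1/(n+1)!$.

An orthonormal basis of $\Dn^0$ consists of the functions $(2/\Lambda_m)^{1/2}\Rea p$ and $(2/\Lambda_m)^{1/2}\Ima p$, where $m\geq1$ and $p$ runs through an orthonormal basis of $\mathcal H_{m,0}$. Let $\mathcal B_m$ be the part of this basis of degree $m$. If $\mathfrak q$ is a real quadratic form, extended as a Hermitian form, the kernel formula and \eqref{eq:Lambda} give
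\begin{equation}\label{eq:level}
\sum_{e\in\mathcal B_m}\mathfrak q(e)=\frac2{n!\,m}\,\mathfrak q(\zeta^{\otimes m}).
\end{equation}
Here $\mathfrak q$ is summed over the components of the tensor $\zeta^{\otimes m}$. Two applications of \eqref{eq:level} are
\begin{equation}\label{eq:point}
|F(w)-F(0)|^2\leq\frac2{n!}\log\Bigl(\frac1{1-|w|^2}\Bigr)\,\E(F),\qquad w\in\Ball,
\end{equation}
and, for smooth real $u$,
\begin{equation}\label{eq:I}
I(u)=\sum_{m\geq1}\frac1m\left|\int\zeta^{\otimes m}u\dd\right|^2
=\frac{n!}2\sup_{\E(F)=1}\left(\int(F-F(0))\,u\dd\right)^2.
\end{equation}
The first equality in \eqref{eq:I} comes from the power series of the logarithm.

\subsection{CR automorphisms}
We use the following standard facts; see \cite{Rudin,BFM}. For $w\in\Ball$, let $\tau_w$ be an automorphism of the ball with $\tau_w(w)=0$. Its boundary Jacobian is the density
\[
P_w(\zeta)=\frac{(1-|w|^2)^{n+1}}{|1-\zeta\cdot\bar w|^{Q}},
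\]
and $\int FP_w\dd=F(w)$ for $F\in\Dn$. The quantity
\begin{equation}\label{eq:invariant}
\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2}
\end{equation}
is invariant under automorphisms. So is the energy: $\E(F\circ\tau)=\E(F)$.

Consequently $U_\tau F=F\circ\tau^{-1}$ is unitary on $\Dn^0$. For $W_\tau=(W\circ\tau)J_\tau$, a change of variables gives
\begin{equation}\label{eq:covariance}
C_{W_\tau}=U_\tau^*C_WU_\tau,\qquad I(W_\tau)=I(W_\tau-1)=I(W-J_{\tau^{-1}}),
\end{equation}
where the last two equalities use \eqref{eq:I}. Finally, for every density $W$ there is $\tau$ with $\int\zeta\,W_\tau\dd=0$. This is the center-of-mass lemma of \cite{BFM,FL}.

\subsection{The Drury--Arveson space}
Let $\DA\subset H^2(\Ball)$ be the Hilbert space with norm
\[
\norm f_{\DA}^2=\sum_{m\geq0}d_m\norm{f_m}_2^2.
\]
Its reproducing kernel is $\kappa_w(z)=(1-z\cdot\bar w)^{-1}$. The shifts $S_jf=z_jf$ are bounded on $\DA$, and $S_j^*\kappa_w=\bar w_j\kappa_w$; see \cite{Arveson}. Let $E_m$ be the orthogonal projection of $\DA$ onto $\mathcal H_{m,0}$.

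A bounded operator $T$ is determined by its kernel $T(z,w)=(T\kappa_w)(z)$. The positive rank-one operator $f\otimes f$ has kernel $f(z)\overline{f(w)}$. Define
\[
X(T)=E_0+\sum_{j=1}^{n+1}S_jTS_j^*.
\]
Then
\begin{equation}\label{eq:X}
X(T)(z,w)=1+(z\cdot\bar w)\,T(z,w).
\end{equation}
In particular $X(\mathrm{Id})=\mathrm{Id}$. Hence
\begin{equation}\label{eq:order}
0\leq T\leq\mathrm{Id}\quad\Longrightarrow\quad0\leq X(T)\leq\mathrm{Id}.
\end{equation}

\section{Sphere-valued holomorphic maps under linear constraints}
In this section we construct the test maps. We first solve an operator problem, and then read off the map and its energy.

\begin{proposition}\label{prop:riccati}
Let $v_1,\ldots,v_k\in\DA$. There is an operator $T$ on $\DA$ such that
\[
0\leq T\leq\mathrm{Id},\qquad\rank T\leq k,
\]
and such that $K=X(T)-T$ satisfies $K\geq0$ and $Kv_i=0$ for $1\leq i\leq k$.
\end{proposition}

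\begin{proof}
Let $\mathcal K=\{T:0\leq T\leq\mathrm{Id}\}$. This set is convex, and it is compact and metrizable in the weak operator topology. Define $V:\C^k\to\DA$ by $Vc=\sum c_iv_i$. For $\epsilon>0$ and $T\in\mathcal K$, write $X=X(T)$ and set
\[
\Psi_\epsilon(T)=XV\,(V^*XV+\epsilon)^{-1}\,V^*X.
\]
This operator has rank at most $k$. With $Y=X^{1/2}V$, we have
\[
\Psi_\epsilon(T)=X^{1/2}\,Y(Y^*Y+\epsilon)^{-1}Y^*\,X^{1/2}.
\]
The middle factor equals $YY^*(YY^*+\epsilon)^{-1}$, which lies between $0$ and $\mathrm{Id}$. Together with \eqref{eq:order}, this gives
\begin{equation}\label{eq:between}
0\leq\Psi_\epsilon(T)\leq X(T)\leq\mathrm{Id}.
\end{equation}

The map $T\mapsto X(T)$ is weakly continuous. For fixed $f,g\in\DA$, the number $\langle f,\Psi_\epsilon(T)g\rangle$ is a continuous function of the finitely many numbers $\langle f,Xv_i\rangle$, $\langle v_i,Xv_j\rangle$, and $\langle v_j,Xg\rangle$. Thus $\Psi_\epsilon$ is a weakly continuous self-map of $\mathcal K$. By the Schauder--Tychonoff theorem, it has a fixed point $T_\epsilon$.

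Put $K_\epsilon=X(T_\epsilon)-T_\epsilon$, which is nonnegative by \eqref{eq:between}. If $B=V^*X(T_\epsilon)V$, then
\[
V^*K_\epsilon V=B-B(B+\epsilon)^{-1}B=\epsilon B(B+\epsilon)^{-1}\leq\epsilon.
\]
Let $\epsilon\to0$ along a sequence for which $T_\epsilon\to T\in\mathcal K$ weakly. Every $(k+1)\times(k+1)$ minor of $T_\epsilon$ vanishes, so the same is true for $T$. Hence $\rank T\leq k$. Moreover, $K_\epsilon\to K$ weakly, so $K\geq0$ and $V^*KV=0$. These two facts imply $KV=0$.
\end{proof}

We now convert the operator $K$ into a map.

\begin{theorem}\label{thm:maps}
Let $\ell_1,\ldots,\ell_k$ be bounded linear functionals on $\DA$. There is a holomorphic map $\Phi=(\phi_1,\ldots,\phi_L)$, with components in $\DA$, such that
\[
|\Phi|=1\ \text{a.e. on }\Sph,\qquad \ell_i(\phi_\beta)=0\ \text{for all }i,\beta.
\]
Furthermore, there are numbers $t_m$ satisfying
\begin{equation}\label{eq:t}
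0\leq t_m\leq1,\qquad\sum_{m\geq0}d_mt_m\leq k,
\end{equation}
such that, for every nonnegative nondecreasing sequence $a$,
\begin{equation}\label{eq:energy}
\sum_{\beta=1}^L\E_a(\phi_\beta)=a_0+\sum_{m\geq0}(a_{m+1}-a_m)\,t_m.
\end{equation}
In particular, $\sum_\beta\E(\phi_\beta)\leq k\,(n+1)!$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:riccati} to the vectors $v_i$ representing $\ell_i$. Both $T$ and $K$ are nonnegative and of finite rank. Their spectral decompositions give
\[
T=\sum_{i=1}^kq_i\otimes q_i,\qquad K=\sum_{\beta=1}^L\phi_\beta\otimes\phi_\beta,
\]
where some $q_i$ may vanish and each $\phi_\beta$ lies in the range of $K$. Since $Kv_i=0$, we have $\ell_i(\phi_\beta)=0$. By \eqref{eq:X}, the equation $K=X(T)-T$ gives \eqref{eq:defect} on the diagonal. In particular $|\Phi|\leq1$ in the ball.

Set
\[
t_m=\sum_i\norm{E_mq_i}_2^2,\qquad p_m=\sum_\beta\norm{E_m\phi_\beta}_2^2.
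\]
By the definition of the norm of $\DA$, we have $d_mt_m=\Tr(E_mT)$. Since $0\leq T\leq\mathrm{Id}$, this number lies in $[0,d_m]$. Its sum over $m$ is $\Tr T\leq k$. This proves \eqref{eq:t}, and shows that $t_m\to0$.

Integrating \eqref{eq:defect} over the sphere of radius $\rho<1$ yields
\[
\sum_{m\geq0}p_m\rho^{2m}=1-(1-\rho^2)\sum_{m\geq0}t_m\rho^{2m}.
\]
Thus $p_0=1-t_0$ and $p_m=t_{m-1}-t_m$ for $m\geq1$. Equivalently,
\begin{equation}\label{eq:tails}
\sum_{m\geq0}p_m=1,\qquad t_m=\sum_{l>m}p_l.
\end{equation}
The first identity says that the $H^2$ boundary values satisfy $\int|\Phi|^2\dd=1$. Since $|\Phi|\leq1$, it follows that $|\Phi|=1$ almost everywhere.

The left side of \eqref{eq:energy} is $\sum_la_lp_l$. Write $a_l=a_0+\sum_{m<l}(a_{m+1}-a_m)$ and interchange the two nonnegative sums. Then \eqref{eq:tails} gives \eqref{eq:energy}. For $a=\Lambda$, the right side of \eqref{eq:energy} is $(n+1)!\sum d_mt_m$ by \eqref{eq:Lambda}. The last assertion follows.
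\end{proof}

\begin{remark}
If $k=D_m$ and the functionals are the Taylor coefficients of order less than $m$, one may take $T=E_0+\cdots+E_{m-1}$. Then $K=E_m$, and $\Phi$ is the tensor power $z^{\otimes m}$ up to a linear isometry. Its energy is $\Lambda_m=k\,(n+1)!$.
\end{remark}

\section{Proof of the sharp eigenvalue inequalities}
We first prove the upper bounds by testing with the maps of Theorem~\ref{thm:maps}. We then show that $k$ bubbles saturate \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Let $u_0,\ldots,u_{k-1}$ be orthonormal eigenfunctions belonging to $\mu_0^a(W),\ldots,\mu_{k-1}^a(W)$. The functionals
\[
\ell_i(f)=\int f\,\bar u_{i-1}W\dd,\qquad1\leq i\leq k,
\]
are bounded on $\DA$, because $\norm f_2\leq\norm f_{\DA}$. Let $\Phi$ and $t_l$ be given by Theorem~\ref{thm:maps}. Since $b_l$ is nonnegative and nonincreasing, \eqref{eq:t} and \eqref{eq:energy} imply
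\begin{align}
\sum_\beta\E_a(\phi_\beta)
&=a_0+\sum_{l\geq0}(b_l-b_m)d_lt_l+b_m\sum_{l\geq0}d_lt_l\notag\\
&\leq a_0+\sum_{l<m}(b_l-b_m)d_l+kb_m
=a_m+(k-D_m)b_m.\label{eq:bathtub}
\end{align}
Each $\phi_\beta$ therefore belongs to the form domain. It is orthogonal to $u_0,\ldots,u_{k-1}$ in $L^2(W\dd)$, so
\begin{equation}\label{eq:rayleigh}
\mu_k^a(W)\int|\phi_\beta|^2W\dd\leq\E_a(\phi_\beta).
\end{equation}
Summing over $\beta$ and using $\int|\Phi|^2W\dd=1$ proves \eqref{eq:hardy}. For $k=D_m$, the bound is $a_m=\mu_k^a(1)$.

Suppose now that $k=D_m$, $b_{m-1}>b_m$, and $\mu_k^a(W)=a_m$. Note that $a_m>0$, since $b_{m-1}>0$. Equality in \eqref{eq:bathtub} forces $t_l=1$ for $l<m$, and then \eqref{eq:t} forces $t_l=0$ for $l\geq m$. By \eqref{eq:tails}, every $\phi_\beta$ is homogeneous of degree $m$. Equality in \eqref{eq:rayleigh} shows that $\phi_\beta$ lies in the eigenspace of $a_m$.

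Let $g\in\mathcal H_{l,0}$ with $l\geq1$. Then $g\phi_\beta$ is $\E_a$-orthogonal to $\phi_\beta$, and the eigenvalue equation gives $\int g|\phi_\beta|^2W\dd=0$. Summing over $\beta$, we obtain $\int gW\dd=0$. Hence $W-1$ is orthogonal to all pluriharmonic functions. If $\log W$ is one of them, then $\int(W-1)\log W\dd=0$, and so $W=1$.
\end{proof}

For the sharpness argument, fix $k\geq2$ and put
\[
w_j=(re^{2\pi ij/k},0,\ldots,0),\qquad1\leq j\leq k,\quad0<r<1.
\]
The next lemma says that the bubbles $P_{w_j}$ decouple as $r\uparrow1$.

\begin{lemma}\label{lem:bubbles}
We have $\bigl\lVert\sum_{j=1}^kC_{P_{w_j}}\bigr\rVert\to1/(n+1)!$ as $r\uparrow1$.
\end{lemma}

\begin{proof}
Write $U_j=U_{\tau_{w_j}}$ and $R_j=C_1^{1/2}U_j$. By \eqref{eq:covariance}, $C_{P_{w_j}}=R_j^*R_j$. The norm of $\sum R_j^*R_j$ equals that of the operator matrix $(R_iR_j^*)_{i,j}$, whose diagonal entries are all $C_1$. It suffices to show that $\norm{R_iR_j^*}\to0$ for $i\neq j$. Since $C_1^{1/2}$ is compact, this follows once we know that $U_iU_j^*\to0$ weakly.

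We have $U_iU_j^*F=F\circ\varphi$, where $\varphi=\tau_{w_j}\circ\tau_{w_i}^{-1}$. The invariance of \eqref{eq:invariant} gives
\[
1-|\varphi(0)|^2=\frac{(1-r^2)^2}{|1-w_i\cdot\bar w_j|^2}\longrightarrow0,
\]
and also
\[
|\varphi(z)-\varphi(0)|^4\leq4\bigl|1-\varphi(z)\cdot\overline{\varphi(0)}\bigr|^2\leq\frac{4(1-|\varphi(0)|^2)}{1-|z|^2}.
\]
If $F$ is a pluriharmonic polynomial, then $F\circ\varphi-F(\varphi(0))\to0$ locally uniformly in the ball. Every nonconstant Taylor coefficient of $F\circ\varphi$ therefore tends to zero. Polynomials are dense in $\Dn^0$ and the operators $U_iU_j^*$ are unitary, so the weak convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complexifying $\Dn$ does not change the eigenvalues $\lambda_k(W)$. The complexified space contains the domain of $\E_\Lambda$, and the two forms agree there. The min--max principle and \eqref{eq:polya} give
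\[
\lambda_k(W)\leq\mu_k^\Lambda(W)\leq k\,(n+1)!.
\]

It remains to compute the limit of $\lambda_k(W_r)$. For $k=1$, the density $W_r$ is a Jacobian, and $\lambda_1(W_r)=(n+1)!$ by \eqref{eq:covariance}. Let $k\geq2$, and set
\[
\overline P_r=\frac1k\sum_{j=1}^kP_{w_j},\qquad
\widetilde W_r=\frac{(1-r^2)^{n+1}}k\Biggl|\sum_{j=1}^k\xi_j\Biggr|^{Q},\qquad
\xi_j=\frac1{1-\zeta\cdot\bar w_j}.
\]
Since $\sum_j\xi_j=k/(1-r^k\zeta_1^k)$, the function $\widetilde W_r$ is a constant multiple of $W_r$.

At each point of the sphere, all but at most one of the numbers $|\xi_j|$ are bounded by $1/\sin(\pi/k)$. Hence, for each $\epsilon>0$,
\[
\Bigl|\,\bigl|\textstyle\sum_j\xi_j\bigr|^Q-\sum_j|\xi_j|^Q\Bigr|\leq\epsilon\sum_j|\xi_j|^Q+c_\epsilon.
\]
Here and below $c_\epsilon$ depends only on $\epsilon$, $n$, and $k$. It follows that
\[
|\widetilde W_r-\overline P_r|\leq\epsilon\overline P_r+c_\epsilon(1-r)^{n+1}.
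\]
As $\epsilon$ is arbitrary, $\int\widetilde W_r\dd\to1$. Thus, for $r$ sufficiently close to $1$,
\begin{equation}\label{eq:domination}
W_r\leq(1+2\epsilon)\overline P_r+c_\epsilon(1-r)^{n+1}.
\end{equation}

Consider the subspace of $\Dn^0$ defined by $F(w_1)=\cdots=F(w_k)$. It has codimension at most $k-1$. For $F$ in this subspace, $F(w_1)$ is the mean of $F$ with respect to every $P_{w_j}$. Therefore \eqref{eq:domination} gives
\[
\Var_{W_r}(F)\leq\frac{1+2\epsilon}k\sum_{j=1}^k\Var_{P_{w_j}}(F)
+c_\epsilon(1-r)^{n+1}\Bigl(\Var_1(F)+|F(w_1)-F(0)|^2\Bigr).
\]
By \eqref{eq:point}, the last term is $o(1)\,\E(F)$, uniformly in $F$. Lemma~\ref{lem:bubbles} and the min--max principle for $C_{W_r}$ now yield
\[
\limsup_{r\uparrow1}\frac1{\lambda_k(W_r)}\leq\frac{1+2\epsilon}{k\,(n+1)!}.
\]
Letting $\epsilon\downarrow0$ and using \eqref{eq:main}, we obtain the asserted limit. Finally, $\log W_r$ is pluriharmonic, because $1-r^kz_1^k$ has no zero in the closed ball.
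\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
By \eqref{eq:hessian}, the index is the number of $j\geq1$ with $\lambda_j(W)<(n+1)!/\alpha$. Put $k=\lceil1/\alpha\rceil$. By \eqref{eq:main}, every $1\leq j\leq k-1$ has this property. If $1/\alpha$ is not an integer, then $\lambda_k(W_r)>(n+1)!/\alpha$ for $r$ close to $1$. The index at $F=\log W_r$ is then exactly $k-1$.
\end{proof}

\section{Proof of the zeta function inequalities}
We prove the two assertions of Theorem~\ref{thm:zeta} separately. The first uses the Araki--Lieb--Thirring inequality \cite{Araki}: for bounded operators $A,B\geq0$ and $p\geq1$,
\begin{equation}\label{eq:ALT}
\Tr\,(A^{1/2}BA^{1/2})^p\leq\Tr\,(A^{p/2}B^pA^{p/2}).
\end{equation}
Both use Ky Fan's principle: the sum of the $r$ largest eigenvalues of a compact operator $A\geq0$ is the maximum of $\Tr(\Pi A)$ over orthogonal projections $\Pi$ of rank $r$.

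\begin{proof}[Proof of \eqref{eq:trace}]
Write $s=1+\delta$ with $0<\delta\leq1$. Let $G$ be the operator on $L^2(\sigma)$ that equals $1/\Lambda_m$ on $\mathcal H_{m,0}\oplus\mathcal H_{0,m}$, $m\geq1$, and vanishes on the orthogonal complement of these spaces. The map $G^{1/2}$ identifies the mean-zero pluriharmonic subspace of $L^2(\sigma)$ isometrically with $\Dn^0$. Under this identification,
\[
C_W=B-v\otimes v,\qquad B=G^{1/2}WG^{1/2},\qquad v=G^{1/2}(W),
\]
where $W$ acts by multiplication in the definition of $B$. By \eqref{eq:I}, $\norm v_2^2=2I(W)/n!$.

We first remove the rank-one term. Let $\beta_j\geq\gamma_j$ be the eigenvalues of $B$ and $C_W$ in decreasing order. Let $\Pi_r$ project onto the first $r$ eigenvectors of $C_W$. Ky Fan's principle gives
\[
\norm{\Pi_rv}_2^2\leq\sum_{j\leq r}(\beta_j-\gamma_j)\leq\norm v_2^2.
\]
Since $C_W$ is injective, $\Pi_rv\to v$, and so $\sum_j(\beta_j-\gamma_j)=\norm v_2^2$. We also have $0\leq\beta_j^s-\gamma_j^s\leq s\beta_1^{\delta}(\beta_j-\gamma_j)$. By dominated convergence,
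\begin{equation}\label{eq:rankone}
\lim_{s\downarrow1}\bigl(\Tr B^s-Z_W(s)\bigr)=\frac2{n!}I(W).
\end{equation}

We next estimate $\Tr B^s$. The operator $G^{s/2}$ is Hilbert--Schmidt. Its kernel $g$ is real and symmetric, and unitary invariance gives $\int g(\zeta,\eta)^2\,d\sigma_\eta=Z_1(s)$ for every $\zeta$. Put $Y=G^{\delta/2}W^\delta G^{\delta/2}$. By \eqref{eq:ALT},
\begin{equation}\label{eq:upper}
\max\bigl\{\Tr B^s,\ \Tr Y^{s/\delta}\bigr\}\leq Z_1(s)\int W^s\dd.
\end{equation}
On the other hand,
\[
\Tr(BY)=\iint g^2\,W(\zeta)W(\eta)^\delta\,d\sigma_\zeta\,d\sigma_\eta=Z_1(s)\int W^s\dd-R_\delta,
\]
where
\[
R_\delta=\frac12\iint g^2\,\bigl(W(\zeta)-W(\eta)\bigr)\bigl(W(\zeta)^\delta-W(\eta)^\delta\bigr)\,d\sigma_\zeta\,d\sigma_\eta.
\]
The inequalities of H\"older and Young give $\Tr B^s\geq s\Tr(BY)-\delta\Tr Y^{s/\delta}$. Combined with \eqref{eq:upper}, this yields
\begin{equation}\label{eq:twosided}
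0\leq Z_1(s)\int W^s\dd-\Tr B^s\leq sR_\delta.
\end{equation}

We claim that $R_\delta\to0$. Since $W$ is smooth and positive,
\[
R_\delta\leq c_W\,\delta\iint g^2|\zeta-\eta|^2\,d\sigma_\zeta\,d\sigma_\eta,
\]
so it suffices to bound the last integral uniformly in $\delta$. Multiplication by $\zeta_j$ maps $\mathcal H_{m,0}$ into $\mathcal H_{m+1,0}$. The squared Hilbert--Schmidt norms of these blocks sum over $j$ to $d_m$. By conjugation and taking adjoints, the same holds for the blocks from $\mathcal H_{0,m+1}$ to $\mathcal H_{0,m}$. Keeping only these blocks, we find
\[
\iint g^2\,\zeta\cdot\bar\eta\,d\sigma_\zeta\,d\sigma_\eta
=\sum_j\norm{G^{s/4}\zeta_jG^{s/4}}_{\mathrm{HS}}^2
\geq2\sum_{m\geq1}\frac{d_m}{(\Lambda_m\Lambda_{m+1})^{s/2}}.
\]
Since $\Lambda_m/\Lambda_{m+1}=m/(m+n+1)$ and $1<s\leq2$, it follows that
\[
\iint g^2|\zeta-\eta|^2\,d\sigma_\zeta\,d\sigma_\eta
\leq4\sum_{m\geq1}\frac{d_m}{\Lambda_m^s}\left(1-\Bigl(\frac m{m+n+1}\Bigr)^{s/2}\right)
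\leq\frac{4(n+1)}{n!}\sum_{m\geq1}\frac1{m^2}.
\]
This proves the claim.

Finally, $Z_1(s)=(2/n!)\sum_mm^{-1}\Lambda_m^{-\delta}$ and $m^{n+1}\leq\Lambda_m\leq(n+1)!\,m^{n+1}$. Hence $\delta Z_1(s)\to2/(n+1)!$, and
\[
Z_1(s)\left(\int W^s\dd-1\right)\longrightarrow\frac2{(n+1)!}\int W\log W\dd.
\]
Together with \eqref{eq:rankone} and \eqref{eq:twosided}, this gives \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:zeta} and of the equality statement]
By \eqref{eq:covariance} and the center-of-mass lemma, we may assume that $\int\zeta W\dd=0$, and prove \eqref{eq:zeta} with $I(W)$ in place of the infimum. Set $M_l=\int\zeta^{\otimes l}W\dd$, so that $M_1=0$ and $I(W)=\sum_{l\geq2}|M_l|^2/l$. Define
\[
\Delta_m=\sum_{j=1}^{r_m}\left(\frac1{\lambda_j(W)}-\frac1{\lambda_j(1)}\right),\qquad r_m=2(d_1+\cdots+d_m).
\]
We have $\Var_W(\zeta^{\otimes l})=1-|M_l|^2$. Apply Ky Fan's principle to the span of $\mathcal B_1,\ldots,\mathcal B_m$, and use \eqref{eq:level}. This gives
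\begin{equation}\label{eq:loss}
\Delta_m\geq-\frac2{n!}\sum_{l\leq m}\frac{|M_l|^2}l\geq-\frac2{n!}I(W).
\end{equation}

For $m=1$ we can do better. Write $C_W=R^*R$, where $R:\Dn^0\to L^2(W\dd)$ subtracts the $W$-mean. Let $\Pi$ be the orthogonal projection of $L^2(W\dd)$ onto the span of the $Q$ real coordinate functions, extended complex linearly. It annihilates the constants, because $M_1=0$. Ky Fan's principle for $RR^*$ and \eqref{eq:level} give
\[
\sum_{j=1}^Q\frac1{\lambda_j(W)}\geq\Tr(\Pi RR^*)=\frac2{n!}\sum_{l\geq1}\frac1l\norm{\Pi\zeta^{\otimes l}}^2_{L^2(W\dd)}.
\]
The term $l=1$ contributes $2/n!$, which is $\sum_{j\leq Q}1/\lambda_j(1)$.

The tensor-valued function $\zeta\otimes M_l$ has its components in the range of $\Pi$. Its squared norm is $|M_l|^2$, and its inner product with $\zeta^{\otimes(l+1)}$ is also $|M_l|^2$. By the Cauchy--Schwarz inequality, $\norm{\Pi\zeta^{\otimes(l+1)}}^2_{L^2(W\dd)}\geq|M_l|^2$. Therefore
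\begin{equation}\label{eq:gain}
\Delta_1\geq\frac2{n!}\sum_{l\geq2}\frac{|M_l|^2}{l+1}\geq\frac23\cdot\frac2{n!}I(W).
\end{equation}

Let $\omega_m=s\Lambda_m^{1-s}$ be the derivative of $x^s$ at $x=1/\Lambda_m$. This sequence is positive and decreasing. For $p\geq2$, convexity, summation by parts, \eqref{eq:loss}, and \eqref{eq:gain} give
\begin{align}
\sum_{j=1}^{r_p}\bigl(\lambda_j(W)^{-s}-\lambda_j(1)^{-s}\bigr)
&\geq\sum_{m=1}^{p-1}(\omega_m-\omega_{m+1})\Delta_m+\omega_p\Delta_p\notag\\
&\geq\frac2{n!}\left(\frac23(\omega_1-\omega_2)-\omega_2\right)I(W).\label{eq:abel}
\end{align}
Since $\omega_2=(n+2)^{1-s}\omega_1$, the coefficient of $I(W)$ is the constant in \eqref{eq:zeta}. It is nonnegative for $s\geq s_n$. Letting $p\to\infty$ proves \eqref{eq:zeta}.

Suppose that $Z_W(s)=Z_1(s)$ for some $s\geq s_n$. The defect in the first inequality of \eqref{eq:abel} is a sum of nonnegative terms, one for each $j$, and all of them must vanish. By strict convexity, $\lambda_j(W)=\lambda_j(1)$ for every $j$. Then every $\Delta_m$ is zero, and \eqref{eq:gain} shows that $M_l=0$ for all $l\geq1$.

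Equality therefore holds in the application of Ky Fan's principle leading to \eqref{eq:loss}. Since $\lambda_{r_m}<\lambda_{r_m+1}$, the span of $\mathcal B_1,\ldots,\mathcal B_m$ is the spectral subspace of the $r_m$ largest eigenvalues of $C_W$. As this holds for every $m$, we obtain $C_W=C_1$. Together with $M_l=0$, this gives $\int f\bar h\,(W-1)\dd=0$ for all holomorphic polynomials $f$ and $h$. Hence $W=1$ by the Stone--Weierstrass theorem. Undoing the centering shows that the original density is a Jacobian. The converse follows from \eqref{eq:covariance}.
\end{proof}

\begin{remark}\label{rem:all-s}
The eigenvalue bound \eqref{eq:polya} contains the logarithmic HLS inequality up to an additive constant. Indeed, the nonconstant eigenfunctions of $\E_\Lambda$ and their conjugates, suitably normalized, form an orthonormal system in the complexification of $\Dn^0$. The corresponding diagonal entries of $C_W$ are the numbers $1/\mu_k^\Lambda(W)$, each occurring twice. For $s>1$, Jensen's inequality and \eqref{eq:polya} give
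\[
Z_W(s)\geq2\sum_{k\geq1}\bigl(k\,(n+1)!\bigr)^{-s}.
\]
Since $d_m/D_m=(n+1)/m$, it follows that, for $1<s\leq2$,
\[
Z_1(s)-Z_W(s)\leq\frac2{(n+1)!}\sum_{m\geq1}d_m\bigl(D_m^{-s}-D_{m+1}^{-s}\bigr)
\leq\frac{4}{(n+1)!}\sum_{m\geq1}\frac{(n+1)^2}{m^2}.
\]
Letting $s\downarrow1$ and using \eqref{eq:trace}, we obtain
\[
(n+1)I(W)\leq\int W\log W\dd+\frac{\pi^2}3(n+1)^2.
\]
This recovers the sharp coefficient $n+1$ in Theorem~C without any Moser--Trudinger inequality.
\end{remark}

\end{document}
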